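# Steady Fall of a Rigid Body in a Viscoelastic Liquid at Arbitrary Reynolds Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth rigid body of arbitrary shape and mass distribution has a steady fall in an unbounded viscoelastic liquid, at any Reynolds number, provided the Weissenberg number is small enough. The liquid may be of second order, with normal stress coefficients of either sign, or of Oldroyd type, with or without solvent viscosity. Previous results require either that inertia be neglected or that the body not rotate. We also construct steady flows around a body in a prescribed screw motion of any size. When the body rotates in a Maxwell liquid, the equations are elliptic near the body and hyperbolic far from the axis of rotation. As the elasticity vanishes, the falls converge, along subsequences, to steady falls in a Navier–Stokes liquid.

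## 1 Introduction

The terminal states of particles settling in polymeric liquids are a classical subject of experiment; see [3] for a mathematical survey. The underlying problem is the following. A rigid body $\mathscr B$ falls under gravity through an incompressible liquid that fills its exterior $\Omega\subset\mathbb R^3$ and is at rest far away. The fall is *steady* if nothing depends on time in a frame attached to $\mathscr B$, with origin at the center of mass. In dimensionless form, the velocity $u$, pressure $p$ and extra stress $S$ then satisfy
$$
\begin{gathered}
\mathcal R\big((u-V)\cdot\nabla u+\omega\times u\big)=\operatorname{div}S-\nabla p,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\\
u=V:=\xi+\omega\times x\quad\text{on }\partial\Omega,\qquad \lim_{|x|\to\infty}u(x)=0 .
\end{gathered}\tag{1.1}
$$
The velocities $\xi,\omega$ of the body and the direction $g$ of gravity are also unknown, and obey
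$$
\begin{gathered}
\mathcal R\,m\,\omega\times\xi=m_e\,g-\int_{\partial\Omega}(Sn-pn),\qquad
\mathcal R\,\omega\times\mathbb I\omega=r\times g-\int_{\partial\Omega}x\times(Sn-pn),\\
\omega\times g=0,\qquad |g|=1 .
\end{gathered}\tag{1.2}
$$
Here $n$ points into $\mathscr B$, $m$ and $\mathbb I$ are the mass and inertia tensor, $m_eg$ is the weight corrected for buoyancy, and $r\times g$ is the buoyancy torque. The velocity scale is chosen so that $|m_e|\le1$. The Reynolds number $\mathcal R$ thus measures the effective weight.

To describe the liquid, let $(\nabla u)_{ij}=\partial_ju_i$, let $D=D(u)$ be its symmetric part, and let $A$ be the matrix of $x\mapsto\omega\times x$. For $a\in[-1,1]$ and $a_\pm=(1\pm a)/2$, the objective derivative of a symmetric tensor $\tau$ in the body frame is
$$
\mathfrak D_a\tau=(u-V)\cdot\nabla\tau+A\tau-\tau A-a_+(\nabla u\,\tau+\tau\nabla u^\top)+a_-(\nabla u^\top\tau+\tau\nabla u).
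$$
We consider the *second-order liquid*
$$
S=2D+2\alpha_1\mathfrak D_{-1}D+4\alpha_2D^2,\qquad\alpha_1,\alpha_2\in\mathbb R,\tag{S}
$$
and the liquids of *Oldroyd type*
$$
S=2\beta D+(1-\beta)\tau,\qquad \tau+\lambda\big(\mathfrak D_a\tau+Q(\tau)\big)=2D,\tag{O}
$$
where $\beta\in[0,1]$ and $Q(\tau)=\nu_1\tau^2+\nu_2(\operatorname{tr}\tau)\tau$, $|\nu_i|\le1$. The latter class contains the Oldroyd-B, Johnson–Segalman, Giesekus and linear Phan-Thien–Tanner models and, for $\beta=0$, the Maxwell models. The Weissenberg number is $|\alpha_1|+|\alpha_2|$ in (S) and $\lambda$ in (O).

For a Navier–Stokes liquid, $S=2D$, steady falls exist for every body and every $\mathcal R$, by the work of Weinberger [20] and Serre [17]. Much less is known for viscoelastic liquids. Vaidya [18, 19] proved existence for bodies of arbitrary shape in the liquid (S) at small Weissenberg number, but only for $\mathcal R=0$. For $\mathcal R\neq0$, Galdi, Vaidya, Pokorný, Joseph and Feng [7] studied purely translational falls of homogeneous bodies of revolution with fore-and-aft symmetry, to first order in the Reynolds and Weissenberg numbers. Even when $V$ is prescribed, the results with inertia known to us concern small data and a body that is at rest [13, 15] or translates [12, 14]. The restriction $\omega=0$ is a serious one, since a body of general shape spins as it falls [9].

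In this paper we remove the restrictions on both inertia and rotation. We show that for every $\mathcal R_0>0$ there is $\varepsilon>0$, depending only on $\Omega$ and $\mathcal R_0$, such that (1.1)–(1.2) has a strong solution whenever
$$
0\le\mathcal R\le\mathcal R_0,\qquad
\begin{cases}|\alpha_1|+|\alpha_2|\le\varepsilon&\text{in case (S)},\\ 0<\lambda\le\varepsilon\min\{1,\sqrt{\mathcal R}\}&\text{in case (O)};\end{cases}\tag{H}
$$
see Theorem 5.1. Condition (H) holds at any fixed positive Reynolds number if the liquid is weakly elastic. It also holds for any fixed liquid if the effective weight is small, because $\mathcal R$, $\lambda$ and $\alpha_i$ are all proportional to that weight. No symmetry of the body and no nondegeneracy of the Newtonian falls is assumed. The analogous result for prescribed $V$ is Theorem 5.2.

The main difficulty is that $u-V$ is unbounded when $\omega\ne0$, so the elastic terms are not uniformly small. For a Maxwell liquid, the principal part of the vorticity equation is close to
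$$\Delta-\lambda\mathcal R\,\big((u-V)\cdot\nabla\big)^2 .$$
This operator is elliptic near $\mathscr B$ and hyperbolic far from the axis of rotation, however small $\lambda\mathcal R>0$ may be. This is the change of type described by Joseph, Renardy and Saut [11]. It obstructs the usual splitting into a Stokes or Oseen problem and a transport equation.

Our proof runs as follows. As in Renardy [16], we take the divergence of the constitutive law and obtain an equation for the velocity. We keep all transport terms in its principal part, and we estimate the material derivative $U$ of the velocity as a separate unknown, using it as a multiplier. This device was used by Galdi [5] for time-periodic Navier–Stokes flow around a moving body. Higher derivatives are obtained from the curl of the equation, as is customary for second-grade fluids [2].

The central estimate, Proposition 3.1, comes from the multiplier $\Delta\operatorname{curl}U$ and its derivatives. Since $u-V$ vanishes on $\partial\Omega$, no boundary terms arise, and the estimate does not distinguish between the elliptic and hyperbolic regions. To justify it and to solve the linear problem, we replace the transport operator by a bounded skew-symmetric one with the same commutator bounds. Finally, the direction of gravity is found by a topological argument on the sphere, as in [17], which here takes the form of the Lefschetz theorem.

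Our solutions have a finite Dirichlet integral and tend to zero uniformly at infinity. We do not determine their rate of decay, their number or their stability, and we make no claim at large Weissenberg number.

Section 2 contains preliminary material, mainly on transport operators. Sections 3 and 4 treat the linear problem, and Section 5 the nonlinear one.

## 2 Preliminaries

Throughout, $\mathscr B$ is the closure of a bounded $C^\infty$ domain with connected complement $\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2=L^2(\Omega)$, and $\|\cdot\|_j$ for the norm of $H^j=H^j(\Omega)$. Repeated indices are summed, and $(\operatorname{div}S)_i=\partial_jS_{ij}$. The Helmholtz projection onto $L^2_\sigma$ is $P$, and $P^\perp=1-P$. Both are bounded in $H^j$, and gradients of $H^1$ functions are dense in the range of $P^\perp$. We set $\mathscr X=H^4\cap H^1_0\cap L^2_\sigma$. A rigid motion $V$ is identified with $(\xi,\omega)\in\mathbb R^6$.

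We shall use that $H^2$ and $H^3$ are algebras, that $\|\varphi\psi\|\le c\|\varphi\|_j\|\psi\|_l$ if $j,l\ge0$ and $j+l\ge2$, and that
$$
\|\varphi\|_j\le c\|\varphi\|^{1-j/3}\|\varphi\|_3^{j/3}\quad(0\le j\le3),\qquad \|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^3}\le c\|\varphi\|^{1/2}\|\varphi\|_3^{1/2}.\tag{2.1}
$$
The next two lemmas are classical.

**Lemma 2.1.** *For $\delta>0$, the operator $\delta-P\Delta$ is an isomorphism of $\mathscr X$ onto $H^2\cap L^2_\sigma$. Moreover, for $v\in\mathscr X$ and $U\in H^3\cap H^1_0$,*
$$\|\nabla v\|_3\le c\big(\|\operatorname{curl}\Delta v\|_1+\|\nabla v\|\big),\tag{2.2}$$
$$\|U\|_3\le c\big(\|\nabla\operatorname{curl}U\|_1+\|\nabla\operatorname{div}U\|_1+\|U\|\big).\tag{2.3}$$

*Proof.* The first statement and the bound $\|\nabla v\|_3\le c(\|P\Delta v\|_2+\|\nabla v\|)$ belong to the $L^2$ theory of the Stokes system; see [10, Lemma 1] and [4, Chapter V]. For $\varphi\in H^2\cap L^2_\sigma$ one has $\|\varphi\|_2\le c(\|\operatorname{curl}\varphi\|_1+\|\varphi\|)$, by the div–curl estimate of [1] and a cut-off. Take $\varphi=P\Delta v$ and estimate $\|\Delta v\|$ by (2.1) to get (2.2). Inequality (2.3) follows from regularity for the Dirichlet Laplacian and $\Delta=\nabla\operatorname{div}-\operatorname{curl}\operatorname{curl}$. $\square$

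**Lemma 2.2.** *For each $\theta>0$ there is a linear map $V\mapsto\tilde u[V]$ into smooth solenoidal fields of bounded support, such that $\tilde u[V]=V$ on $\partial\Omega$ and*
$$\big\|\,|z|\,|\tilde u[V]|\,\big\|\le\theta\,|V|\,\|\nabla z\|$$
*for all $z$ with $\nabla z\in L^2$ and $z=0$ on $\partial\Omega$.*

This is Hopf's construction [4, Section IX.4], applied to the vector potential $\frac12(\xi\times x-|x|^2\omega)$ of $V$.

Fix $N>0$ and $1\le M_0\le M$. We call $(w,V)$ *admissible* if
$$|V|\le N,\quad w\in L^6,\quad\operatorname{div}w=0,\quad w|_{\partial\Omega}=V,\quad\|\nabla w\|\le M_0,\quad\|\nabla w\|_3\le M .$$
From now on, **$c$ denotes constants depending only on $\Omega,\mathcal R_0,N,M_0$, while $C$ may also depend on $M$.** By $O(s)$ we mean a number of modulus at most $Cs$, or a function of $L^2$ norm at most $Cs$. "For small $\varepsilon$" means for $\varepsilon\le1/C$.

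Given an admissible pair, set
$$b=w-V,\qquad X=b\cdot\nabla,\qquad\mathcal D=X+A,\qquad\Lambda=X+\nabla b^\top=\mathcal D+\nabla w^\top .$$
The operator $X$ acts componentwise, while $\mathcal D$ and $\Lambda$ act on vector fields. Note that $\Lambda\nabla\pi=\nabla X\pi$. Since $\nabla b=\nabla w-A$, the Leibniz rule and (2.1) give
$$
\|[\partial^\gamma,X]\varphi\|\le C\|\nabla\varphi\|_{|\gamma|-1}\quad(1\le|\gamma|\le4),\qquad\text{with }C=cM^{1/2}\text{ if }|\gamma|\le2 .\tag{2.4}
$$

**Lemma 2.3.** *The operators $X$ and $\mathcal D$ are skew-adjoint on the domain $\{\varphi\in L^2:X\varphi\in L^2\}$. The resolvents $J_t=(1+tX)^{-1}$ and $K_t=(1+t\mathcal D)^{-1}$, $t\in\mathbb R$, do not increase any $L^q$ norm. There is $h_0=1/C$ such that, for $|t|\le h_0$ and $1\le j\le4$, they map $H^j$ into itself and*
$$\|\nabla J_t\varphi\|_{j-1}\le2\|\nabla\varphi\|_{j-1},\qquad\|\nabla K_t\varphi\|_{j-1}\le2\|\nabla\varphi\|_{j-1}.$$
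*Moreover, $J_t\varphi-\varphi\in H^1_0$ for $\varphi\in H^1$, and $K_t$ preserves $H^1_0$.*

*Proof.* The field $b$ is $C^2$, Lipschitz and solenoidal, and vanishes on $\partial\Omega$. Its flow $\Psi_s$ is therefore global, preserves $\Omega$ and volume, and fixes $\partial\Omega$ pointwise. The groups $\varphi\mapsto\varphi\circ\Psi_s$ and $\varphi\mapsto e^{sA}\varphi\circ\Psi_s$ are isometric in every $L^q$. They leave $C^1_0(\Omega)$ invariant, so this space is a core for their generators in $L^2$. This proves skew-adjointness on the stated domain, and
$$J_t\varphi=\int_0^\infty e^{-s}\varphi\circ\Psi_{-ts}\,ds,\qquad K_t\varphi=\int_0^\infty e^{-s}e^{-tsA}\varphi\circ\Psi_{-ts}\,ds .$$
The flow of a locally $H^4$ field is locally $H^4$, and composition with it preserves $H^j$ functions of bounded support for $j\le4$ [1, Appendix]. For such functions, (2.4) and Gronwall's lemma give $\|\nabla(\varphi\circ\Psi_s)\|_{j-1}\le e^{C|s|}\|\nabla\varphi\|_{j-1}$. This extends to $H^j$ by density, and the remaining assertions follow from the two formulas. $\square$

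For $0<h\le h_0$ we define bounded approximations of $X$ and $\mathcal D$ by
$$
X_h=\frac{J_{-h}-J_h}{2h}=\tfrac12X(J_h+J_{-h}),\qquad\mathcal D_h=\frac{K_{-h}-K_h}{2h}=\tfrac12\mathcal D(K_h+K_{-h}),\tag{2.5}
$$
and we put $\Lambda_h=\mathcal D_h+\nabla w^\top$.

**Lemma 2.4.** *The following properties hold, with constants in* (ii)–(iv) *independent of $h$.*

(i) *$X_h$ and $\mathcal D_h$ are skew-symmetric in $L^2$ and bounded in $H^j$, $0\le j\le4$. The operator $X_h$ maps $H^1$ into $H^1_0$, and $\mathcal D_h$ preserves $H^1_0$.*

(ii) *$\|\mathcal D_h\varphi-X_h\varphi\|\le c\|\varphi\|$. For $1\le|\gamma|\le4$ and $\varphi\in H^{|\gamma|}$,*
$$\|\partial^\gamma\mathcal D_h\varphi-X_h\partial^\gamma\varphi\|+\|\partial^\gamma X_h\varphi-X_h\partial^\gamma\varphi\|\le C\|\nabla\varphi\|_{|\gamma|-1},$$
*with $C=cM^{1/2}$ if $|\gamma|\le2$.*

(iii) *If $k,Xk\in H^j$ and $\varphi\in H^l$, where $0\le j,l\le3$ and $j+l\ge2$, then*
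$$\|X_h(k\varphi)-kX_h\varphi\|\le c\|Xk\|_j\|\varphi\|_l .$$

(iv) *If $v\in L^2_\sigma$, then $\|P^\perp\mathcal D_hv\|\le C\min\{\|v\|,\|v\|_{L^6}\}$.*

*Proof.* Part (i) follows from Lemma 2.3 and $J_t^*=J_{-t}$, $K_t^*=K_{-t}$.

Differentiating $(1+t\mathcal D)K_t\varphi=\varphi$, we find
$$\partial^\gamma K_t\varphi-J_t\partial^\gamma\varphi=-tJ_t\big([\partial^\gamma,X]+A\partial^\gamma\big)K_t\varphi,$$
also for $\gamma=0$. The same identity holds with $J_t$ in place of $K_t$ and without $A$. Together with (2.4), this gives (ii).

Applying $1+tX$ to $kJ_t\varphi$, we find $J_t(k\varphi)-kJ_t\varphi=-tJ_t\big((Xk)J_t\varphi\big)$, which gives (iii).

Finally, for $\pi\in H^1$ we have $(1+t\Lambda)\nabla J_t\pi=\nabla\pi$, that is,
$$K_t\nabla\pi=\nabla J_t\pi+tK_t(\nabla w^\top\nabla J_t\pi).$$
Hence $(K_{-t}v,\nabla\pi)=t(\nabla w\,K_{-t}v,\nabla J_t\pi)$ for $v\in L^2_\sigma$, and so $\|P^\perp K_{-t}v\|\le2|t|\,\|\nabla w\,K_{-t}v\|$. Since $\nabla w\in L^3\cap L^\infty$, (iv) follows. $\square$

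Part (iv) is a variant of the fact that $\omega\times v-V\cdot\nabla v$ has no gradient part; see [6, Lemma 3] and [5, Lemma 2.3].

## 3 Linear Problem: Estimate of the Material Derivative

Let $(w,V)$ be admissible, $0\le\mathcal R\le\mathcal R_0$, $0<\delta\le1$ and $0<h\le h_0$. For a symmetric tensor field $\kappa$, put
$$\mathcal M(\kappa)v=a_+\kappa_{jl}\partial_j\partial_lv-a_-\kappa\Delta v+\Gamma(\nabla\kappa,\nabla v).$$
Here $\Gamma$ is a bilinear map with constant coefficients, bounded by an absolute constant, which will be specified in Lemma 5.1. We study the problem
$$
L_hv+\nabla q=f,\qquad L_h:=(1+\lambda_1\Lambda_h)(\delta+\mathcal R\mathcal D_h)-(1+\lambda_2\Lambda_h)\Delta-\mathcal M(\kappa),\tag{3.1}
$$
for $f\in H^2$ and $v\in\mathscr X$, understood as $PL_hv=Pf$. We assume one of the two conditions
$$0\le\lambda_2\le\lambda_1,\quad0<\lambda_1\le\varepsilon\min\{1,\sqrt{\mathcal R}\},\quad\|\kappa\|_3\le5M\lambda_1,\quad\|X\kappa\|_3\le8M,\tag{3.2}$$
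$$\lambda_1=0,\quad\kappa=0,\quad|\lambda_2|\le\varepsilon .\tag{3.3}$$
They correspond to (O) and (S), respectively.

The data will be measured by
$$|f|_*=\sup\{(f,\varphi):\varphi\in H^1_0,\ \|\nabla\varphi\|^2+\delta\|\varphi\|^2\le1\},\qquad[f]=|f|_*+\|f\|_2 .$$
Thus $|f|_*\le c\|f\|_{L^{6/5}}$ and $|f|_*\le\delta^{-1/2}\|f\|$. We let $\Phi=[f]+[\mathcal D_hf]$ under (3.2), and $\Phi=[f]$ under (3.3). For a solution $v$ we write
$$U=\mathcal D_hv,\qquad E_0=(\|\nabla v\|^2+\delta\|v\|^2)^{1/2},\qquad E=E_0+\|\nabla v\|_3,\qquad Z=\sqrt{\mathcal R}\,\|U\|_3 .$$
Then $U\in H^4\cap H^1_0$, and (3.1) reads
$$
\delta v+(\mathcal R+\lambda_1\delta)U+\lambda_1\mathcal R\,\mathcal D_hU+\lambda_1W-\Delta v-\lambda_2\Lambda_h\Delta v-\mathcal M(\kappa)v+\nabla q=f,\tag{3.4}
$$
where $W=\nabla w^\top(\delta v+\mathcal RU)$. We have
$$\|W\|_3\le C(E+Z),\qquad\|\mathcal M(\kappa)v\|_2+\|\mathcal M(\kappa)v\|_{L^{6/5}}\le C\lambda_1E.\tag{3.5}$$

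Let $\mathcal C$ be any of the four operators $\operatorname{curl}$, $\partial_i\operatorname{curl}$, and let $\zeta=\mathcal Cv\in H^2$. The first lemma allows us to integrate by parts although $\zeta$ satisfies no boundary condition.

**Lemma 3.1.** *We have*
$$\nabla\mathcal CU=X_h\nabla\zeta+O(E),\quad\Delta\mathcal CU=X_h\Delta\zeta+O(E),\quad\mathcal C\Lambda_h\Delta v=X_h\Delta\zeta+O(E),\tag{3.6}$$
$$-(H,\Delta\mathcal CU)=(\nabla H,\nabla\mathcal CU)+O(\|H\|_1E)\quad\text{for all }H\in H^1,\tag{3.7}$$
$$\|\mathcal C\mathcal D_hU-X_h\mathcal CU\|_1\le C\|U\|_3 .\tag{3.8}$$

*Proof.* Relations (3.6) are instances of Lemma 2.4(ii). The same lemma gives $\Delta\mathcal CU=\partial_lX_h\partial_l\zeta+O(E)$. Since $X_h\partial_l\zeta\in H^1_0$, an integration by parts yields (3.7). For (3.8), apply Lemma 2.4(ii) to the function itself and to both brackets in
$$\partial_l(\mathcal C\mathcal D_hU-X_h\mathcal CU)=(\partial_l\mathcal C\mathcal D_hU-X_h\partial_l\mathcal CU)-(\partial_lX_h\mathcal CU-X_h\partial_l\mathcal CU).\qquad\square$$

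Under (3.2) we have
$$\lambda_1\|U\|_3\le\varepsilon Z,\qquad\mathcal R\|U\|_3\le cZ,\qquad\lambda_1\mathcal R\|U\|_3^2\le\varepsilon Z^2.\tag{3.9}$$
We call a quantity *negligible* if it is $O(E^2+EZ+\varepsilon Z^2)$. The pairing in the next lemma contains one more derivative of $U$ than $Z$ controls. That derivative is removed by the symmetry of $\kappa$.

**Lemma 3.2.** *Under* (3.2), *the quantity $(\mathcal C\mathcal M(\kappa)v,\Delta\mathcal CU)$ is negligible.*

*Proof.* By (3.5) and (3.6), we may replace $\Delta\mathcal CU$ by $X_h\Delta\zeta$. Let $\eta=\Delta v$ if $\mathcal C=\operatorname{curl}$, and $\eta=\Delta\partial_iv$ if $\mathcal C=\partial_i\operatorname{curl}$. Then $\operatorname{div}\eta=0$ and $\Delta\zeta=\mathbf e_l\times\partial_l\eta$, where $(\mathbf e_l)$ is the standard basis. We split
$$\mathcal C\mathcal M(\kappa)v=a_+\kappa_{jl}\partial_j\partial_l\zeta-a_-\,\mathbf e_j\times(\kappa\,\partial_j\eta)+G .$$
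Here $G$ is a sum of products of components of $\partial^\gamma\kappa$ and $\partial^{\gamma'}v$, with $|\gamma|,|\gamma'|\ge1$ and $|\gamma|+|\gamma'|\le4$.

By (2.4), (3.2) and Lemma 2.4(ii),
$$\|X\partial^\gamma\kappa\|_{3-|\gamma|}\le C,\qquad\|X_h\partial^{\gamma'}v\|_{3-|\gamma'|}\le C(\|U\|_3+E).$$
The two Sobolev indices add up to at least $2$, so Lemma 2.4(iii) gives $\|X_hG\|\le C(\lambda_1\|U\|_3+E)$. Hence $(G,X_h\Delta\zeta)=-(X_hG,\Delta\zeta)$ is negligible.

For the other two terms we use two observations. First, if $F\in L^2$ is a vector field, the symmetry of $\kappa$ and Lemma 2.4(i), (iii) give
$$2(\kappa F,X_hF)=\big(\kappa X_hF-X_h(\kappa F),F\big)=O(\|F\|^2).\tag{3.10}$$
Second, let $k$ be a component of $\kappa$, and let $\varphi,\psi$ be components of derivatives of $v$ of order two or three. We have $X_h\partial_j\psi=\partial_jX_h\psi+O(E)$ and $X_h\psi\in H^1_0$. Integrating by parts, we obtain
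$$
(k\partial_j\varphi,X_h\partial_l\psi)-(k\partial_l\varphi,X_h\partial_j\psi)=(\partial_jk\,\partial_l\varphi-\partial_lk\,\partial_j\varphi,\,X_h\psi)+O(E^2).\tag{3.11}
$$
The right-hand side is negligible, because $\|\nabla k\|_{L^\infty}\le C\lambda_1$ and $\|X_h\psi\|\le C(\|U\|_3+E)$.

By (3.11), the term $(\kappa_{jl}\partial_j\partial_l\zeta_i,X_h\partial_s\partial_s\zeta_i)$ differs by a negligible amount from $(\kappa\nabla\partial_s\zeta_i,X_h\nabla\partial_s\zeta_i)$, which is $O(E^2)$ by (3.10). Finally,
$$\big(\mathbf e_j\times(\kappa\partial_j\eta),\,\mathbf e_l\times X_h\partial_l\eta\big)=(\kappa\partial_j\eta,X_h\partial_j\eta)-(\kappa_{ls}\partial_j\eta_s,X_h\partial_l\eta_j).$$
The first term on the right is $O(E^2)$ by (3.10). By (3.11), the second pairing differs by a negligible amount from $(\kappa_{ls}\partial_l\eta_s,X_h\operatorname{div}\eta)=0$. $\square$

**Proposition 3.1.** *Under* (3.2) *and for small $\varepsilon$, every solution $v\in\mathscr X$ of* (3.1) *satisfies $Z\le C(E+\Phi)$.*

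*Proof.* We first multiply (3.4) by $PU$. The pressure drops out, $(v,PU)=(v,\mathcal D_hv)=0$, and $\|P^\perp U\|\le CE$ by Lemma 2.4(iv). Lemma 2.4 further gives
$$
\begin{aligned}
(\mathcal R+\lambda_1\delta)(U,PU)&\ge\mathcal R\|U\|^2-CE^2,\\
(\mathcal D_hU,PU)&=-(P^\perp U,P^\perp\mathcal D_hPU)=O(E\|U\|),\\
-(\Delta v,PU)&=(\nabla v,\nabla U-X_h\nabla v)+(\Delta v,P^\perp U)=O(E^2),\\
(f,PU)&=-(\mathcal D_hf,v)-(f,P^\perp U)=O(\Phi E).
\end{aligned}
$$
Since $\Lambda_h\Delta v=\Delta U+O(E)$ and $0\le\lambda_2\le\lambda_1$, we also have
$$-\lambda_2(\Lambda_h\Delta v,PU)\ge\lambda_2\|\nabla U\|^2-C\lambda_1E\|U\|_3 .$$
The terms containing $W$ and $\mathcal M(\kappa)$ are negligible by (3.5) and (3.9). Therefore
$$\mathcal R\|U\|^2\le C(E^2+EZ+\varepsilon Z^2+\Phi E).\tag{3.12}$$

Next we apply $\mathcal C$ to (3.4), which removes the pressure and gives an identity in $L^2$. We multiply it by $-\Delta\mathcal CU$ and examine the terms in order.

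* By (3.7) and (3.6), $-\delta(\zeta,\Delta\mathcal CU)=\delta(\nabla\zeta,X_h\nabla\zeta)+O(E^2)=O(E^2)$.
* By (3.7), the term containing $(\mathcal R+\lambda_1\delta)U$ is at least $\mathcal R\|\nabla\mathcal CU\|^2$, up to a negligible quantity.
* Since $X_h\mathcal CU\in H^1_0$,
$$-(X_h\mathcal CU,\Delta\mathcal CU)=(\nabla X_h\mathcal CU-X_h\nabla\mathcal CU,\nabla\mathcal CU)=O(\|U\|_3^2).$$
Together with (3.7)–(3.9), this shows that the term containing $\lambda_1\mathcal R\mathcal D_hU$ is negligible.
* The term containing $\lambda_1W$ is negligible by (3.5), (3.7) and (3.9).
* By (3.6), $(\Delta\zeta,\Delta\mathcal CU)=(\Delta\zeta,X_h\Delta\zeta)+O(E^2)=O(E^2)$.
* By (3.6) and $\lambda_2\ge0$, the term containing $\lambda_2$ equals
$$\lambda_2\big(X_h\Delta\zeta+O(E),X_h\Delta\zeta+O(E)\big)\ge-CE^2 .$$
* The term containing $\mathcal M(\kappa)$ is negligible by Lemma 3.2.
* Finally, $-(\mathcal Cf,\Delta\mathcal CU)=(X_h\mathcal Cf,\Delta\zeta)+O(\Phi E)=O(\Phi E)$, because $X_h\mathcal Cf=\mathcal C\mathcal D_hf+O(\|f\|_2)$.

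Summing over $\mathcal C$, we find that $\mathcal R\|\nabla\operatorname{curl}U\|_1^2$ obeys the bound in (3.12). Moreover $\|\nabla\operatorname{div}U\|_1\le CE$, by Lemma 2.4(ii) and $\operatorname{div}v=0$. Now (2.3) yields $Z^2\le C(E^2+EZ+\varepsilon Z^2+\Phi E)$, and the result follows. $\square$

## 4 Linear Problem: Existence and Uniqueness

We now solve (3.1). Since the Reynolds number is not small, it is essential that the bound for $E$ grow sublinearly in $M$, apart from terms that vanish with $\varepsilon$.

**Proposition 4.1.** *Assume* (3.2) *or* (3.3), *with $\varepsilon$ small. For every $f\in H^2$, problem* (3.1) *has exactly one solution $v\in\mathscr X$, and*
$$E_0\le|f|_*+C\sqrt\varepsilon\,\Phi,\qquad E\le c\big(M^{3/4}|f|_*+\|f\|_2\big)+C\sqrt\varepsilon\,\Phi .\tag{4.1}$$
*Under* (3.2) *we also have $Z\le C\Phi$. The constants and the threshold for $\varepsilon$ do not depend on $\delta$ or $h$.*

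*Proof.* Let $v$ be a solution. Terms containing $\lambda_1$ or $\kappa$ occur only under (3.2), and in them we use Proposition 3.1. Multiplying (3.4) by $v$, we get
$$
\begin{aligned}
E_0^2={}&(f,v)+\lambda_1\mathcal R\|U\|^2-\lambda_1(\delta v+\mathcal RU,\nabla w\,v)\\
&+\lambda_2(\nabla v,\nabla U)+\lambda_2(\Delta v,\nabla w\,v)+(\mathcal M(\kappa)v,v).
\end{aligned}
$$
Here $\|\nabla w\,v\|\le\|\nabla w\|_{L^3}\|v\|_{L^6}\le CE$ and $(\nabla v,\nabla U)=O(E^2)$. By (3.5) and (3.9), all terms after $(f,v)$ are $O(\varepsilon(E+\Phi)^2)$. Thus
$$E_0\le|f|_*+C\sqrt\varepsilon\,(E+\Phi).\tag{4.2}$$

Now apply $\mathcal C$ to (3.4) and multiply by $-\Delta\zeta$. The viscous term gives $\|\Delta\zeta\|^2$. Since $X_h\zeta\in H^1_0$,
$$(\mathcal CU,\Delta\zeta)=(\mathcal CU-X_h\zeta,\Delta\zeta)-(\nabla X_h\zeta-X_h\nabla\zeta,\nabla\zeta).$$
Only commutators of order at most two appear here. Lemma 2.4(ii) and (2.1) therefore give
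$$|(\delta\zeta+\mathcal R\,\mathcal CU,\Delta\zeta)|\le cM^{1/2}\big(\|\nabla v\|_1E+\|\nabla v\|_2^2\big)\le cM^{1/2}E_0^{2/3}E^{4/3}.$$
By (3.6), $\lambda_2(\mathcal C\Lambda_h\Delta v,\Delta\zeta)=O(\varepsilon E^2)$, whatever the sign of $\lambda_2$. By (3.6)–(3.8),
$$(\mathcal C\mathcal D_hU,\Delta\zeta)=-(\mathcal CU,\Delta\mathcal CU)+O(\|U\|_3E)=O(\|U\|_3^2+\|U\|_3E).$$
With (3.5) and (3.9), this shows that all terms containing $\lambda_1$ or $\kappa$ are $O(\varepsilon(E+\Phi)^2)$. We sum over $\mathcal C$ and use (2.2) to obtain
$$E^2\le c\big(M^{1/2}E_0^{2/3}E^{4/3}+\|f\|_2E\big)+C\varepsilon(E+\Phi)^2 .$$
By Young's inequality,
$$E\le c(M^{3/4}E_0+\|f\|_2)+C\sqrt\varepsilon\,(E+\Phi).$$
For small $\varepsilon$, this and (4.2) give (4.1). The bound for $Z$ follows from Proposition 3.1.

For existence, multiply $\mathcal R,\lambda_1,\lambda_2,\kappa$ by $s\in[0,1]$. For each $s$, one of (3.2), (3.3) holds. By Lemma 2.4(i), we obtain a norm-continuous family of bounded operators $\mathscr X\to H^2\cap L^2_\sigma$ that joins $\delta-P\Delta$ to $PL_h$. For fixed $\delta$ and $h$, $\Phi$ is bounded by a multiple of $\|f\|_2$, and $\|v\|_4$ by a multiple of $E$. So (4.1) bounds these operators from below, uniformly in $s$. The method of continuity and Lemma 2.1 complete the proof. $\square$

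## 5 On the Solvability of the Nonlinear Problem

Assume (H). For an admissible pair, let $L$ be the operator in (3.1) with $\mathcal D,\Lambda$ in place of $\mathcal D_h,\Lambda_h$. We first relate $L$ to the equations of motion.

**Lemma 5.1.** *Let $(w,V)$ be admissible and $\varepsilon$ small. In case* (O), *the equation for $\tau$ with $u=w$ has a unique symmetric solution with $\|\tau\|_3\le5M$. Let $S[w]$ be the stress given by* (O) *or* (S), *and set*
$$(\lambda_1,\lambda_2,\kappa)=\big(\lambda,\beta\lambda,\lambda(1-\beta)\tau\big)\ \text{ in case (O)},\qquad(\lambda_1,\lambda_2,\kappa)=(0,\alpha_1,0)\ \text{ in case (S)}.$$
*Then* (3.2), *respectively* (3.3), *holds. For a suitable $\Gamma$ depending only on $a$, the field*
$$\Theta_\delta(w,V):=\delta w+\mathcal R\mathcal Dw-\operatorname{div}S[w]$$
*satisfies*
$$(1+\lambda_1\Lambda)\Theta_\delta=Lw-F+a_-\nabla(\kappa:\nabla w),\tag{5.1}$$
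*where $\|F\|_2+\|F\|_{L^{6/5}}\le C\varepsilon$. In case* (O), *also $\|\mathcal DF\|_2+\|\mathcal DF\|_{L^{6/5}}\le C$. Finally,*
$$S[w]=2D(w)+XT+O(\varepsilon),\qquad T=-\kappa\ \text{ in case (O)},\quad T=2\alpha_1D(w)\ \text{ in case (S)}.\tag{5.2}$$

*Proof.* The equation for $\tau$ is equivalent to
$$\tau=J_\lambda\big(2D(w)-\lambda(\mathfrak D_a\tau-X\tau+Q(\tau))\big).$$
The expression $\mathfrak D_a\tau-X\tau+Q(\tau)$ contains no derivative of $\tau$, and $\|J_\lambda2D(w)\|_3\le4M$. For small $\varepsilon$, the right-hand side is therefore a contraction of the ball $\|\tau\|_3\le5M$. The equation then gives $\lambda\|X\tau\|_3\le7M+C\varepsilon\le8M$. This proves (3.2), while (3.3) and (5.2) are immediate.

Let $*$ denote bilinear expressions with constant coefficients. For symmetric $\tau$ and solenoidal $w$,
$$
\begin{aligned}
\operatorname{div}(X\tau+A\tau-\tau A)&=\mathcal D\operatorname{div}\tau+\nabla\tau*\nabla w,\\
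\operatorname{div}(\nabla w\,\tau+\tau\nabla w^\top)&=\tau_{jl}\partial_j\partial_lw+\nabla\tau*\nabla w,\\
\operatorname{div}(\nabla w^\top\tau+\tau\nabla w)&=\nabla(\tau:\nabla w)+\tau\Delta w+\nabla\tau*\nabla w .
\end{aligned}
$$
In the first line, the terms $-A_{lj}\partial_l\tau_{ij}$ and $-A_{lj}\partial_j\tau_{il}$ cancel because $A$ is skew. Collecting the terms $\nabla\tau*\nabla w$ in $\Gamma$, we obtain
$$\operatorname{div}\mathfrak D_a\tau=\Lambda\operatorname{div}\tau-\mathcal M(\tau)w+a_-\nabla(\tau:\nabla w).\tag{5.3}$$

In case (O), it follows that
$$(1+\lambda\Lambda)\operatorname{div}\tau=\Delta w+\lambda\mathcal M(\tau)w-\lambda\operatorname{div}Q(\tau)-\lambda a_-\nabla(\tau:\nabla w).$$
This is (5.1) with $F=-\lambda(1-\beta)\operatorname{div}Q(\tau)$, which has the form $\lambda\,\tau*\nabla\tau$. The bounds for $F$ and $\mathcal DF$ follow, since $\tau,\lambda X\tau$ are bounded in $H^3$ and $\nabla\tau,\lambda X\nabla\tau$ in $H^2$.

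In case (S), apply (5.3) to $2D(w)$. We get $\operatorname{div}S[w]=(1+\alpha_1\Lambda)\Delta w+F$, where $F=\nabla w*\nabla^2w$ has coefficients of size $O(\varepsilon)$. This gives (5.1) and the bound for $F$. $\square$

Choose $\theta$ in Lemma 2.2 with $\mathcal R_0N\theta\le\frac14$, and define $\mathcal H_\delta(w,V)\in\mathbb R^6$ by
$$\mathcal H_\delta(w,V)\cdot V'=(\delta w+\mathcal R\mathcal Dw,\tilde u[V'])+(S[w],\nabla\tilde u[V']),\qquad V'\in\mathbb R^6.$$
If $\Theta_\delta(w,V)=-\nabla p$, an integration by parts gives
$$\mathcal H_\delta(w,V)=\Big(\int_{\partial\Omega}(Sn-pn),\ \int_{\partial\Omega}x\times(Sn-pn)\Big).\tag{5.4}$$

We say that admissible pairs $(w_n,V_n)$ *converge* to $(w,V)$ if $V_n\to V$, $w_n\rightharpoonup w$ in $L^6$ and $\nabla w_n\rightharpoonup\nabla w$ in $H^3$. Every sequence of admissible pairs has a convergent subsequence, and convergence implies $w_n\to w$ in $C^2$ on bounded subsets of $\overline\Omega$. By the uniqueness in Lemma 5.1, it also implies $\tau_n\rightharpoonup\tau$ in $H^3$. Hence $S[w_n]\to S[w]$ in $L^2$ on bounded sets. It follows that $\mathcal H_\delta$, and $\Theta_\delta$ as a distribution, depend continuously on $(w,V)$ and $\delta\in[0,1]$.

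Let
$$\mathscr K=\big\{z\in L^6:\ \operatorname{div}z=0,\ z|_{\partial\Omega}=0,\ \|\nabla z\|\le\tfrac12M_0,\ \|\nabla z\|_3\le\tfrac12M\big\}.$$
With the weak topology associated with the Hilbert norm $\|\nabla z\|_3$, this is a compact, convex, metrizable set. Let $\mathbb B=\{V\in\mathbb R^6:|V|\le N\}$. For $(z,V)\in\mathscr K\times\mathbb B$, put $\tilde u=\tilde u[V]$ and $w=\tilde u+z$. Define $\mathcal T_h(z,V)$ to be the solution of (3.1) with the coefficients of Lemma 5.1 and
$$f=F-L\tilde u .$$

**Lemma 5.2.** *There are $M_0$, $M$ and $\varepsilon_0$, depending only on $\Omega,\mathcal R_0,N$, such that $\mathcal T_h:\mathscr K\times\mathbb B\to\mathscr K$ is well defined and continuous for all $\varepsilon\le\varepsilon_0$, $\delta\in(0,1]$ and $h\in(0,h_0]$. In case* (O), *$v=\mathcal T_h(z,V)$ satisfies $\sqrt{\mathcal R}\,\|\mathcal D_hv\|_3\le C$.*

*Proof.* Write $f=f_0+f_1$, where
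$$
\begin{aligned}
f_0&=\Delta\tilde u-\delta\tilde u-\mathcal R\big(z\cdot\nabla\tilde u+(\tilde u-V)\cdot\nabla\tilde u+\omega\times\tilde u\big),\\
f_1&=F-\lambda_1\Lambda(\delta\tilde u+\mathcal R\mathcal D\tilde u)+\lambda_2\Lambda\Delta\tilde u+\mathcal M(\kappa)\tilde u .
\end{aligned}
$$
Since $(z\cdot\nabla\tilde u,\varphi)=-(z\cdot\nabla\varphi,\tilde u)$, Lemma 2.2 provides $c_1=c_1(\Omega,\mathcal R_0,N)$ such that
$$|f_0|_*\le\tfrac14\|\nabla z\|+c_1,\qquad\|\nabla\tilde u\|_3\le c_1 .$$
Fix $M_0=4(c_1+1)$. Then $(w,V)$ is admissible for every $M\ge M_0$.

By (2.1), $\|f_0\|_2\le c(1+\|\nabla z\|_1)\le cM^{1/3}$. By Lemma 5.1, and because $\tilde u$ is smooth with bounded support, $[f_1]\le C\varepsilon$.

In case (O) we also have $\|\mathcal Df\|_2+\|\mathcal Df\|_{L^{6/5}}\le C$. For $F$ this is in Lemma 5.1, and for $\mathcal M(\kappa)\tilde u$ it follows from $\|X\kappa\|_3\le C$ and (2.4). All other terms of $f$ are bounded in $H^3$ and supported in a fixed bounded set. By (2.5) and Lemma 2.3, $[\mathcal D_hf]\le C$.

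Thus $\Phi\le C$ in both cases, and Proposition 4.1 gives
$$\|\nabla v\|\le\tfrac18M_0+c_1+C\sqrt\varepsilon,\qquad\|\nabla v\|_3\le cM^{3/4}+C\sqrt\varepsilon,$$
together with the bound for $\mathcal D_hv$. Choose $M$ with $cM^{3/4}+1\le M/2$, and then $\varepsilon_0$ with $C\sqrt{\varepsilon_0}\le1$. It follows that $v\in\mathscr K$.

To prove continuity, let $(z_n,V_n)\to(z,V)$ with $\delta,h$ fixed. If $\varphi_n\rightharpoonup\varphi$ in $L^2$, then $K^{(n)}_t\varphi_n$ is bounded in $L^2$, and each weak limit $\psi$ solves $(1+t\mathcal D)\psi=\varphi$. So $\psi=K_t\varphi$ by Lemma 2.3, and hence $\mathcal D_h^{(n)}\varphi_n\rightharpoonup\mathcal D_h\varphi$. Also $f_n\rightharpoonup f$ in $H^2$, and $v_n=\mathcal T_h(z_n,V_n)$ is bounded in $H^4$. Every weak limit of $v_n$ therefore solves (3.1) for $(z,V)$, and equals $\mathcal T_h(z,V)$ by uniqueness. $\square$

With these constants fixed, we remove the regularization.

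**Lemma 5.3.** *Fix $\delta\in(0,1]$, and let $\varepsilon$ be small. Suppose $h_n\to0$ and $z_n=\mathcal T_{h_n}(z_n,V_n)$. Along a subsequence, $(\tilde u[V_n]+z_n,V_n)$ converges to an admissible pair $(u,V)$ such that $\Theta_\delta(u,V)$ is a gradient and*
$$\mathcal H_\delta(u,V)\cdot V\ge2\|D(u)\|^2-C\varepsilon .\tag{5.5}$$
*In case* (O), *$\sqrt{\mathcal R}\,\|\mathcal Du\|_3\le C$.*

*Proof.* As $\delta$ is fixed, we may assume that $V_n\to V$ and $z_n\rightharpoonup z$ in $H^4$. Thus $u=\tilde u[V]+z\in H^4$.

Suppose $\varphi_n\rightharpoonup\varphi$ in $L^2$. Then $K^{(n)}_{\pm h_n}\varphi_n$ is bounded in $L^2$, and its defining equation shows that it converges weakly to $\varphi$. By (2.5), $\mathcal D^{(n)}_{h_n}\varphi_n\to\mathcal D\varphi$ in distributions. We apply this to $z_n$, to $\Delta z_n$ and, in case (O), to $\mathcal D^{(n)}_{h_n}z_n$, which is bounded in $H^3$. We obtain the bound for $\mathcal Du$, and we find that $Lu-F$ annihilates solenoidal test functions. By de Rham's theorem and (5.1), the field $\Theta=\Theta_\delta(u,V)$ satisfies
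$$(1+\lambda_1\Lambda)\Theta=\nabla\pi$$
for some $\pi$.

In case (S), this says that $\Theta$ is a gradient. In case (O) we have $\Theta\in H^2$ and
$$\Lambda\Theta=\nabla(b\cdot\Theta)-b\times\sigma,\qquad\sigma:=\operatorname{curl}\Theta .$$
Taking the curl of the equation gives $\sigma+\lambda(X\sigma-\sigma\cdot\nabla b)=0$. By skew-adjointness of $X$, we get $\|\sigma\|^2\le C\varepsilon\|\sigma\|^2$, so $\sigma=0$. Therefore $\Theta=\nabla(\pi-\lambda\,b\cdot\Theta)$. No assumption on the topology of $\Omega$ is needed.

To prove (5.5), let $\chi_R(x)=\chi(x/R)$ be a smooth cut-off, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. Let $\Omega^R=\{R<|x|<2R\}$. The flux of $u$ through large spheres is zero. By Bogovskii's lemma [4, Theorem III.3.1] and scaling, there is $y_R\in H^1_0(\Omega^R)$ with
$$\operatorname{div}y_R=-u\cdot\nabla\chi_R,\qquad\|y_R\|+R\|\nabla y_R\|\le c\|u\|_{L^2(\Omega^R)}\to0 .$$
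The field $u_R=\chi_Ru+y_R$ is solenoidal, has bounded support and equals $V$ on $\partial\Omega$. Since $\Theta$ is a gradient, we may use it in place of $\tilde u[V]$:
$$\mathcal H_\delta\cdot V=\delta(u,u_R)+\mathcal R(\mathcal Du,u_R)+(S[u],\nabla u_R).$$
The first term tends to $\delta\|u\|^2\ge0$. On $\Omega^R$ we have $|b|\le CR$ and $|X\chi_R|\le C$, so
$$(\mathcal Du,u_R)=-\tfrac12(|u|^2,X\chi_R)-(u,\mathcal Dy_R)\to0 .$$
Moreover, $S[u]/(1+|x|)\in L^2$ and $R\|\nabla u_R-\chi_R\nabla u\|\to0$. Hence $\nabla u_R$ may be replaced by $\chi_RD(u)$ in the last term.

By (5.2), it remains to estimate $(XT,\chi_RD(u))$. In case (S), it equals $-\alpha_1(|D(u)|^2,X\chi_R)$, which tends to zero. In case (O), the bound for $\mathcal Du$ and (2.4) give $\sqrt{\mathcal R}\,\|XD(u)\|\le C$. The limit is then
$$-(X\kappa,D(u))=(\kappa,XD(u))=O(\lambda/\sqrt{\mathcal R})=O(\varepsilon).\qquad\square$$

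We come to the main result.

**Theorem 5.1.** *For every $\mathcal R_0>0$ there are $\varepsilon_0,C>0$, depending only on $\Omega$ and $\mathcal R_0$, with the following property. Let $m,\mathbb I,r$ be arbitrary, let $|m_e|\le1$, and let* (H) *hold with $\varepsilon\le\varepsilon_0$. Then problem* (1.1)–(1.2), *with either* (S) *or* (O), *has a solution such that $u\in L^6$, the fields $S$ and $p$ belong to $H^2$ on bounded subsets of $\Omega$, and*
$$|\xi|+|\omega|+\|\nabla u\|_3\le C,\qquad2\|D(u)\|^2\le m_e\,g\cdot\xi+C\varepsilon .\tag{5.6}$$
*The fields $u$, $\nabla u$ and $\nabla^2u$ tend to zero uniformly at infinity. In case* (O), *moreover,*
$$\|\tau\|_3+\sqrt{\mathcal R}\,\|(u-V)\cdot\nabla u+\omega\times u\|_3\le C.\tag{5.7}$$

*Proof.* Extend an admissible field $u$ by $V$ inside $\mathscr B$. The extension is solenoidal, so its Dirichlet integral over $\mathbb R^3$ equals $2\|D(u)\|^2$. The Sobolev inequality then gives
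$$c_0|V|^2\le2\|D(u)\|^2,\qquad c_0=c_0(\Omega)>0 .$$
We take $N=2/c_0$ and use Lemma 5.2 with this $N$.

For $g\in\mathbb S^2$, let
$$\mathcal F_\delta(w,V,g)=\big(m_eg-\mathcal Rm\,\omega\times\xi,\ \ r\times g-\mathcal R\,\omega\times\mathbb I\omega\big)-\mathcal H_\delta(w,V),$$
and let $\Pi$ be the nearest-point projection of $\mathbb R^6$ onto $\mathbb B$. Consider the continuous map of $\mathscr K\times\mathbb B\times\mathbb S^2$ into itself given by
$$(z,V,g)\mapsto\Big(\mathcal T_h(z,V),\ \ \Pi\big(V+\mathcal F_\delta(\tilde u[V]+z,V,g)\big),\ \ \frac{g+\omega\times g}{|g+\omega\times g|}\Big).$$
It is homotopic to the identity: interpolate linearly in the first two components, and replace $\omega$ by $s\omega$, $0\le s\le1$, in the third.

A metrizable convex subset of a locally convex space is an absolute retract. Hence $\mathscr K\times\mathbb B\times\mathbb S^2$ is a compact absolute neighborhood retract with the homology of $\mathbb S^2$, and our map has Lefschetz number $2$. By the Lefschetz theorem, a continuous self-map of such a space with nonzero Lefschetz number has a fixed point (for both facts see [8]).

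Take a fixed point for each $h$, and let $h\to0$. Lemma 5.3 gives an admissible pair $(u,V)$ and $g\in\mathbb S^2$ such that $\Theta_\delta(u,V)$ is a gradient, (5.5) holds, and
$$\omega\times g=0,\qquad V=\Pi\big(V+\mathcal F_\delta(u,V,g)\big).$$
The last relation means that $\mathcal F_\delta=sV$ for some $s\ge0$, with $s=0$ if $|V|<N$.

Now $\xi\cdot(\omega\times\xi)=\omega\cdot(\omega\times\mathbb I\omega)=0$. Also $\omega\cdot(r\times g)=0$, since $\omega$ is parallel to $g$. Therefore (5.5) yields
$$0\le\mathcal F_\delta\cdot V\le m_e\,g\cdot\xi-2\|D(u)\|^2+C\varepsilon\le|V|-c_0|V|^2+C\varepsilon .\tag{5.8}$$
For $|V|=N$ the right-hand side equals $-N+C\varepsilon$, which is negative for small $\varepsilon$. Hence $|V|<N$ and $\mathcal F_\delta=0$.

Finally, let $\delta\to0$. Along a subsequence, the admissible pairs and the vectors $g$ converge. In the limit, $\Theta_0(u,V)=-\nabla p$ for some $p$, $\mathcal F_0=0$ and $\omega\times g=0$. By (5.4), these are the momentum equation in (1.1) and the equations (1.2). The bounds (5.6) and (5.7) follow from admissibility, (5.8) and Lemmas 5.1 and 5.3, by weak lower semicontinuity. The regularity of $S$ and $p$ follows from the constitutive law and the momentum equation. The uniform decay follows from $u\in L^6$, $\nabla u\in H^3$ and the Sobolev embedding on unit balls. $\square$

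**Theorem 5.2.** *For all $\mathcal R_0,N>0$ there are $\varepsilon_0,C>0$, depending only on $\Omega,\mathcal R_0,N$, with the following property. If $|V|\le N$ and* (H) *holds with $\varepsilon\le\varepsilon_0$, then problem* (1.1), *with either* (S) *or* (O), *has a solution with the regularity and decay stated in Theorem 5.1. It satisfies $\|\nabla u\|_3\le C$ and, in case* (O), *the bound* (5.7).

*Proof.* By the Schauder–Tychonoff theorem, $\mathcal T_h(\cdot,V)$ has a fixed point in $\mathscr K$. Apply Lemma 5.3, and then let $\delta\to0$ as above. $\square$

**Corollary 5.1.** *Fix $\Omega,m,m_e,\mathbb I,r$, and consider falls given by Theorem 5.1 with $\varepsilon_n\to0$ and $\mathcal R_n\to\mathcal R$. Along a subsequence, $(\xi_n,\omega_n,g_n)$ converges and $u_n$ converges in $C^2$ on bounded sets. The limit solves* (1.1)–(1.2) *with $S=2D(u)$, and satisfies $2\|D(u)\|^2\le m_e\,g\cdot\xi$. In particular, if every such Newtonian fall has $\omega\ne0$, then $\liminf|\omega_n|>0$.*

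*Proof.* The pairs $(u_n,V_n)$ are admissible with fixed constants. By (5.2), $S[u_n]-2D(u_n)\to0$ in $L^2$ on bounded sets. We may therefore pass to the limit in $\Theta_0$, $\mathcal F_0$ and (5.6). The last assertion follows by applying this to arbitrary subsequences. $\square$

**Remark 5.1.** At $\mathcal R=0$, the Newtonian falls satisfy $\omega=\mathsf Cg$, for a matrix $\mathsf C$ determined by the body [3, 9]. If $\mathsf C$ is invertible, Corollary 5.1 shows that the falls of Theorem 5.1 rotate whenever $\mathcal R$ and $\varepsilon$ are small. In a Maxwell liquid, these flows exhibit the change of type described in the Introduction.
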